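# Coefficient entropy, coherence and the random-matrix limit of interacting bosons in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations on a few bosons in three wells suggested that many-body entropies and Glauber correlation functions characterize lattice bosons equivalently. They also suggested that the coefficient entropy $S_c$ of a Mott insulator saturates at the value $\ln(0.48D)$ of the Gaussian orthogonal ensemble (GOE), where $D$ is the number of configurations. We examine both claims analytically for $W$ wells with $\nu$ bosons per well, in the basis of natural orbitals. We prove a many-body uncertainty relation: in a large lattice, every state with on-site number fluctuations of size $\sigma$ has $S_c\ge W(\ln\nu-C\ln 2\sigma)$. At large filling the Mott insulator therefore attains the GOE value to leading order, uniformly in $W$. For the Bose–Hubbard ground state at any coupling, the first- and the second-order Glauber function each determine the entropy deficit up to absolute constants. Beyond leading order, the GOE formula fails in the plane-wave basis. For $N$ fermionized bosons in the continuum, where no GOE estimate exists, we prove $cN\le S_c\le 11N$ for every lattice depth, integer filling and even $W$.

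## I. Introduction

Repulsive bosons in a one-dimensional optical lattice can be superfluid, Mott insulating or fermionized. Roy *et al.* [1] compared these regimes using the Shannon entropy $S_c$ of the coefficients of the state in a basis of bosonic configurations, following Ref. [2]. For three wells and fillings 1, 2 and 7, they found that many-body entropies classify the regimes as Glauber's correlation functions do. For three bosons in the Mott regime they obtained $S_c=1.552$, close to the GOE value $\ln 4.8$. They left the saturation value of the fermionized gas open. Later work [3] has continued the comparison with the GOE numerically.

Related results concern other bases or give weaker bounds. Lindinger, Buchleitner and Rodríguez [4] studied the Bose–Hubbard ground state in the site basis, in which the decoupled Mott state has zero entropy. Mhiri *et al.* [5] obtained the collision probability of Fock states averaged over Haar-random orbitals, which does not control a prescribed basis. For a fixed basis, Berkowitz and Devlin [6] proved exponential bounds on permanents of contractions with small entries. Wu and Murao [7] derived entropic uncertainty relations within subspaces whose dimension is at most the number of modes. Extensive momentum-space entanglement is known in perturbation theory [8]. We know of no earlier determination of how $S_c$ in the natural orbitals scales with size, filling and interaction.

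We obtain this scaling below. At large filling, the entropy per well is

- of order at most $1$ in the weakly interacting condensate,
- $\ln\nu+O(1)$ in the Mott insulator,
- of order $\nu$ in the fermionized gas.

Between the first two regimes we prove a quantitative form of the equivalence proposed in Ref. [1].

Several tools are borrowed. We bound entropy by information about phases using Holevo's theorem [9], as is done in metrology [10]. We control a random matrix by Wegner's spectral averaging [11]. For the fermionized gas we combine Hong–Ou–Mandel interference [12] with Piani's method of adding up local entanglement tests [13].

Section II defines the models and the quantities of interest. Section III states and proves the results in order of increasing repulsion. Section IV concludes and lists what remains open.

## II. Theory

### A. Hamiltonian

We place $N=\nu W$ bosons on a ring of $W\ge2$ wells of unit length:

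$$
\hat H=\sum_{i}h_i+\lambda\sum_{i<l}\delta(x_i-x_l),\qquad h=-\tfrac12\partial_x^2+V_0\sin^2\pi x, \tag{1}
$$

with $\lambda,V_0\ge0$. For one orbital $a_j$ per well we use the Bose–Hubbard model [14]. With $N_j=a_j^\dagger a_j$ and $J,U>0$, it reads, up to a constant,

$$
\hat H_{\rm BH}=J\sum_j(a_j-a_{j+1})^\dagger(a_j-a_{j+1})+\frac U2\sum_j(N_j-\nu)^2 . \tag{2}
$$

Both ground states are unique and translation invariant.

### B. Configuration expansion

Orthonormal orbitals $b_k$, with occupations $n_k=b_k^\dagger b_k$, give an expansion $|\Psi\rangle=\sum_{\vec n}C_{\vec n}|\vec n\rangle$. The coefficients depend on the orbitals. We choose the natural orbitals, which diagonalize the one-body density matrix.

For Eq. (2), these can be taken to be the plane waves or the real standing waves formed from momenta $\pm k$. In both cases

$$
b_k=\sum_jF_{kj}a_j,\qquad F\text{ unitary},\qquad |F_{kj}|^2\le 2/W. \tag{3}
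$$

The number $D=\binom{N+W-1}{W-1}$ of configurations satisfies, for $\nu\ge1$,

$$
(W-1)\ln\nu\le\ln D\le(W-1)\ln(3e\nu). \tag{4}
$$

### C. Quantities of interest

**Entropies.** The coefficient entropy is $S_c=-\sum_{\vec n}|C_{\vec n}|^2\ln|C_{\vec n}|^2$. It is the Shannon entropy $H(\vec n)$ of the occupations, a definition that also applies to mixed states. The von Neumann entropy is written $S(\rho)$. Subadditivity and Gibbs' inequality give, for any $\beta_k>0$,

$$
H(\vec n)\le\sum_k\big[\beta_k\langle n_k\rangle-\ln(1-e^{-\beta_k})\big]. \tag{5}
$$

**Correlation functions.** We use the nearest-neighbor coherence and the on-site fluctuations,

$$
g^{(1)}=\frac1N\sum_j\mathrm{Re}\langle a_j^\dagger a_{j+1}\rangle,\qquad
\sigma_j^2=\langle(N_j-\nu)^2\rangle,\qquad
\sigma^2=1+\frac1W\sum_j\sigma_j^2,
$$

and put $q=1-g^{(1)}$. At uniform density, $\sigma^2=1+\nu+\nu^2(g^{(2)}-1)$, where $g^{(2)}=\langle a_j^{\dagger2}a_j^2\rangle/\nu^2$ is the on-site second-order Glauber function.

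The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We write $X\asymp Y$ for $cY\le X\le CY$.

## III. Results

### A. First-order coherence: Superfluid state

Phase coherence limits the entropy from above.

**Proposition 1.** *For any $N$-boson state on $W$ sites, in plane or standing waves,*

$$
S_c\le(W-1)\ln(1+\nu q)+3W. \tag{6}
$$

*Proof.* The other occupations determine $n_0$, so we apply Eq. (5) to the modes $k\ne0$, with $\beta_k=(1-\cos k)/(1+\nu q)$. Since $\sum_k(1-\cos k)\langle n_k\rangle=Nq$, the first terms sum to at most $W$. For the second terms,

$$
-\ln(1-e^{-\beta_k})\le\ln(1+1/\beta_k)\le\ln\frac{3(1+\nu q)}{1-\cos k}.
$$

The identity $\prod_{k\ne0}(1-\cos k)=W^22^{1-W}$ and $1+\ln 6<3$ give Eq. (6). ∎

### B. Second-order coherence: Mott insulator

Our main result is a bound in the opposite direction.

**Theorem 1.** *Let $\nu\ge1$. Let $\rho$ be any state of $W$ modes with a bounded number of bosons, and let $F$ satisfy Eq. (3).*

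*(a) The occupations of the orbitals $b_k$ obey*

$$
H(\vec n)\ge W\Big[\big(1-C\sqrt\sigma\,W^{-1/12}\big)\ln\nu-C\ln2\sigma\Big]. \tag{7}
$$

*(b) For plane waves, also $H(\vec n)\ge(W-1)\ln\nu-C_W\ln2\sigma$, where $C_W$ depends only on $W$.*

Mixed states are allowed. The theorem therefore also bounds $S_c$ for Eq. (1): one applies it to the reduced state of one band of natural orbitals, with $a_j$ the corresponding Wannier modes.

**Corollary.** *For $N$-boson states on $W$ sites with bounded $\sigma$, the plane-wave entropy satisfies $S_c/\ln D\to1$ as $\nu\to\infty$, uniformly in $W\ge2$.*

This follows from Eq. (4) and $S_c\le\ln D$, using (a) for $W\ge W_0$ and (b) for $W<W_0$, with $W_0$ arbitrarily large.

To prove the theorem, we imprint random phases on the orbitals and read them out by counting atoms in the wells. Number squeezing lets us recover about $\log_2\nu$ binary digits of each phase, and $H(\vec n)$ must be at least as large as this information.

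**Step 1: Entropy as information about phases.** Let $\mathcal U_\theta=\exp(-i\sum_k\theta_kn_k)$. Let $\rho_\tau$ be the average of $\mathcal U_\theta\rho\,\mathcal U_\theta^\dagger$ over $\theta$ uniform in $[-\tau,\tau]^W$. This state has the same diagonal as $\rho$, so $H(\vec n)\ge S(\rho_\tau)$.

Let $s$ be the vector of signs of $\theta$. Given $s$, the vector $\theta-s\tau/2$ is uniform in $[-\tau/2,\tau/2]^W$. Thus $\rho_\tau$ is an equal mixture of $2^W$ unitary rotations of $\rho_{\tau/2}$. For any measurement on $\mathcal U_\theta\rho\,\mathcal U_\theta^\dagger$ with outcome $o$, Holevo's bound gives

$$
S(\rho_\tau)-S(\rho_{\tau/2})\ge W\ln2-H(s|o)\ge0. \tag{8}
$$

For each $\tau\in[1/\nu,1]$ we will construct a measurement with

$$
H(s|o)\le CW\sqrt\sigma\,\big(\omega^{1/16}+W^{-1/12}\big),\qquad \omega=\tau+\frac{\sigma}{\sqrt{\nu\tau}}. \tag{9}
$$

Sum Eq. (8) over $\tau=2^{-i}$ with $0\le i\le\log_2\nu$. At most $C\ln2\sigma$ of these scales have $\sqrt\sigma\,\omega^{1/16}\ge1$, and there we use the trivial bound in Eq. (8). On the remaining scales, the terms $\sqrt\sigma\,\omega^{1/16}$ are dominated by two geometric series and sum to at most $C$. This gives Eq. (7).

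It remains to prove Eq. (9). We may assume $\omega\le1$, which implies $\sigma\le\sqrt\nu$.

**Step 2: The measurement.** We tap a fraction $\epsilon=\tau/2$ of each well, heterodyne the tapped part, and count the rest. Introduce vacuum modes $c_j,d_j$, put $K^2=\epsilon\nu$ and $\nu'=(1-\epsilon)\nu$, and define

$$
A_j=\frac{\sqrt{1-\epsilon}\,a_j+\sqrt\epsilon\,c_j}{\sqrt{\nu'}},\qquad
z_j=\frac{\sqrt\epsilon\,a_j-\sqrt{1-\epsilon}\,c_j+d_j^\dagger}{K}.
$$

The $z_j$ are commuting normal operators, and they commute with all $A_l$ and $A_l^\dagger$. Their joint law is a Husimi function and has a density. Let $\Omega$ be a purification of $\rho$, tensored with the vacua.

Write $[v]$ for the diagonal matrix with entries $v$, and put $\hat v=Fv$ and $\Theta=F^\dagger[\theta]F$. The vacua are invariant under passive rotations. Applying $\mathcal U_\theta$ is therefore equivalent to replacing $A$ and $z$ by $e^{-i\Theta}A$ and $e^{-i\Theta}z$ in the fixed state $\Omega$. The outcome $o$ consists of

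$$
y_j=(e^{-i\Theta}A)_j^\dagger(e^{-i\Theta}A)_j-1,\qquad u_j'=\frac{(e^{-i\Theta}z)_j}{|(e^{-i\Theta}z)_j|}.
$$

Also put $u_j=z_j/|z_j|$, which is independent of $\theta$. For a vector $u$ of phases, define the real matrix

$$
M(u)=2\,\mathrm{Im}\big([\bar u]F^\dagger[\hat u]\big),\qquad (M(u)\theta)_j=2\,\mathrm{Im}\big(\bar u_j(\Theta u)_j\big),
$$

where imaginary parts are taken entrywise. For random vectors, let $\|v\|_p^p=\mathbb E\,W^{-1}\sum_j|v_j|^p$. Euclidean norms are written $|v|$.

**Step 3: The counts are nearly linear in the phases.**

**Lemma 1.** $\|u'-u\|_4\le C\sqrt\omega$ *and* $\|y-M(u')\theta\|_2\le C\tau\sqrt\omega$.

*Proof.* Given $N_j$, the tapped number $t_j$ is binomial with parameters $N_j$ and $\epsilon$. The average of $\langle N_j\rangle$ is at most $\nu+\sigma\le2\nu$. The binomial variance then gives

$$
\Big(W^{-1}\sum_j\langle(A_j^\dagger A_j-1)^2\rangle\Big)^{1/2}\le \frac{C(\sigma+K)}{\nu}\le C\tau\omega. \tag{10}
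$$

The heterodyne moments are $\mathbb E|Kz_j|^2=\mathbb E(t_j+1)$ and $\mathbb E|Kz_j|^4=\mathbb E(t_j+1)(t_j+2)$. They give

$$
\||z|^2-1\|_2\le C(\sigma/\nu+K^{-1}+K^{-2})\le C\omega .
$$

Since $(|z_j|-1)^4\le(|z_j|^2-1)^2$, it follows that $\|z-u\|_4\le C\sqrt\omega$.

For the analysis only, add vacuum modes $f_j$ and set $x_j=A_j+f_j^\dagger/\sqrt{\nu'}$. The $x_j$ and $z_j$ together form a commuting normal family. The difference $x_j-z_j$ involves only vacuum modes, and is complex Gaussian with variance at most $2/K^2$. Hence $\|x-u\|_4\le C\sqrt\omega$ and $\|x\|_4\le C$.

Let $\Delta=e^{-i\Theta}-1$. If $v$ is independent of $\theta$, then

$$
\|\Delta v\|_4+\|\Theta v\|_4\le C\tau\|v\|_4. \tag{11}
$$

Indeed, the mean of either matrix is a multiple of the identity, of size at most $\tau$. The centered part of $(\Delta v)_j$ or $(\Theta v)_j$ is a sum of independent terms. Given $v$, its fourth moment is at most

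$$
C\tau^4\Big(\sum_k|F_{kj}\hat v_k|^2\Big)^2\le C\tau^4W^{-1}\sum_l|v_l|^4,
$$

by Eq. (3). This proves Eq. (11). The inequality $|u_j'-u_j|\le2|z_j+(\Delta z)_j-u_j|$ now gives the first claim.

For the second claim, define

$$
G_j=|(e^{-i\Theta}x)_j|^2-|x_j|^2-(M(u')\theta)_j .
$$

Averaging over the $f$ vacuum turns $\bar x_lx_m$ into $A_l^\dagger A_m+\delta_{lm}/\nu'$. The correction cancels in $G_j$, because each row of $e^{-i\Theta}$ has unit norm. Therefore

$$
y_j-(M(u')\theta)_j=(A_j^\dagger A_j-1)+\langle0_f|G_j|0_f\rangle .
$$

Apply this identity to $\Omega$. Projection onto the $f$ vacuum does not increase norms, so by Eq. (10) it suffices to bound $\|G\|_2$.

With products taken componentwise, $G=|\Delta x|^2+2\,\mathrm{Re}\,Q$, where

$$
Q=(\bar x-\bar u)\Delta x+\bar u\,\Delta(x-u)+\bar u(\Delta+i\Theta)u+i(\bar u'-\bar u)\Theta u+i\bar u'\,\Theta(u'-u).
$$

For $|\Delta x|^2$ and for the first and fourth terms of $Q$, use Hölder's inequality and Eq. (11). For the other terms, use the operator norms $\|\Delta\|,\|\Theta\|\le\tau$ and $\|\Delta+i\Theta\|\le\tau^2/2$. Each term has $\|\cdot\|_2$ norm at most $C\tau\sqrt\omega$. ∎

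**Step 4: The linear relation is nearly invertible.** Let $m(u,\eta)$ be the number of singular values of $M(u)$ that do not exceed $\eta$.

**Lemma 2.** $\mathbb E\,m(u,\eta)\le C\sigma W\big(\sqrt\eta+W^{-1/6}\big)$.

*Proof.* Let $\partial_j$ be the derivative with respect to $\arg u_j$. The operator $N_j+c_j^\dagger c_j-d_j^\dagger d_j$ generates rotations of $z_j$, and acts on $\Omega$ as $N_j$. Taking its commutator with a real Lipschitz function $X(u)$ and using Cauchy–Schwarz gives

$$
|\mathbb E\,\partial_jX|\le2\sigma_j(\mathbb EX^2)^{1/2}. \tag{12}
$$

We may take $\eta<1$. Put $\alpha=\sqrt\eta$ and $\zeta(w)=w/\max(|w|,\alpha)$ for complex $w$. The real Jacobian $\zeta'$ is positive semidefinite, has norm at most $1/\alpha$, and equals $1/\alpha$ times the identity for $|w|<\alpha$.

*Small Fourier coefficients.* Let $m_0$ be the number of indices $k$ with $|\hat u_k|<\alpha$. Define $X_j=\mathrm{Im}\big(\bar u_j(F^\dagger\zeta(\hat u))_j\big)$, so that $\sum_jX_j^2\le W$. With $\langle\cdot,\cdot\rangle$ the real inner product on $\mathbb C$,

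$$
\sum_j\partial_jX_j=-\sum_k\langle\hat u_k,\zeta(\hat u_k)\rangle+\sum_{k,j}\big\langle iF_{kj}u_j,\ \zeta'(\hat u_k)\,iF_{kj}u_j\big\rangle\ge-W+\frac{m_0}\alpha .
$$

Equation (12) gives $\mathbb E\,m_0\le3\sigma\alpha W$.

*Reduction to a resolvent.* Define

$$
Y=[\bar u]F^\dagger[\hat u],\qquad T=F^\dagger[\zeta(\hat u)]^2\bar F,\qquad B=[\bar u]\,T\,[\bar u].
$$

The matrix $B$ is a contraction. Suppose $v\in\mathbb C^W$ vanishes at the $m_0$ exceptional indices. Then $B\bar Yv=Yv$ and $|\bar Yv|\ge\alpha|v|$, so that $(B-1)\bar Yv=iMv$. Consequently $1-B$ has norm at most $\eta/\alpha=\alpha$ on a subspace of dimension at least $m-m_0$.

It follows that $R=(1-(1-\alpha)B)^{-1}$ has at least $m-m_0$ singular values of size at least $1/(2\alpha)$. Moreover, $\|R\|\le1/\alpha$ and

$$
R+R^\dagger-1=R\big(1-(1-\alpha)^2BB^\dagger\big)R^\dagger\ge\alpha RR^\dagger .
$$

Hence $\mathrm{Re}\,R_{jj}\ge\frac12$ and

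$$
m-m_0\le4\alpha\sum_j(2\,\mathrm{Re}\,R_{jj}-1). \tag{13}
$$

*Spectral averaging.* A diagonal conjugation turns $B$ into $[\bar u]^2T$ without changing $R_{jj}$. At fixed $T$, the phase $u_j$ then enters only row $j$. The Schur complement formula gives $R_{jj}=(1-\gamma\bar u_j^2)^{-1}$, with $\gamma$ independent of $u_j$. This explicit dependence contributes $2-2\,\mathrm{Re}\,R_{jj}$ to $\partial_j\arg R_{jj}$.

By Eq. (3), $\|\partial_jT\|\le2\alpha^{-1}\sqrt{2/W}$. The dependence through $T$ therefore contributes at most $6\alpha^{-3}W^{-1/2}$ in modulus. Since $|\arg R_{jj}|\le\pi/2$, Eq. (12) yields

$$
\mathbb E(2\,\mathrm{Re}\,R_{jj}-1)\le1+\pi\sigma_j+6\alpha^{-3}W^{-1/2}.
$$

With Eq. (13), this gives $\mathbb E\,m/W\le20\sigma\sqrt\eta+24/(\eta\sqrt W)$. As $m$ increases with $\eta$, we may replace $\eta$ by $\max(\eta,W^{-1/3})$, which proves the lemma. ∎

**Step 5: Reading the signs.** Take $\eta=\omega^{1/4}$ and $m'=m(u',\eta)$. Equation (3) implies $\|M(u)-M(u')\|_{\rm HS}\le5|u-u'|$. Mirsky's inequality for singular values then gives $m'\le m(u,2\eta)+25|u-u'|^2/\eta^2$. By Lemmas 1 and 2,

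$$
\mathbb E\,m'/W\le C\sigma\big(\omega^{1/8}+W^{-1/6}\big). \tag{14}
$$

Solve $M(u')\vartheta=y$ along the singular directions with singular value above $\eta$, leaving the others free. The solutions form an affine space $\mathcal A$ of dimension $m'$, determined by $o$. Its point $\theta^*$ nearest to $\theta$ satisfies $|\theta^*-\theta|\le|y-M(u')\theta|/\eta$. Thus $\|\theta^*-\theta\|_2^2\le C\tau^2\sqrt\omega$.

Let $s^*$ be the signs of $\theta^*$, counting zero as positive. If $s_k^*\ne s_k$, then either $|\theta_k|\le\tau\omega^{1/6}$ or $|\theta_k^*-\theta_k|\ge\tau\omega^{1/6}$. By Markov's inequality, the expected fraction of wrong signs is at most $C\omega^{1/6}$. The binary entropy of $p$ is at most $2\sqrt p$, so $H(s|s^*)\le CW\omega^{1/12}$.

Any $m'+1$ coordinates satisfy a nontrivial affine relation on $\mathcal A$, and this excludes at least one of their sign patterns. By Sauer's lemma [15], $\mathcal A$ has at most $\sum_{i\le m'}\binom Wi\le e^{2\sqrt{m'W}}$ sign patterns. Hence $H(s^*|o)\le2\sqrt{W\,\mathbb E\,m'}$.

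Adding the two entropies and using Eq. (14) proves Eq. (9), and with it part (a).

**Step 6: A fixed number of wells.** For part (b), set $\theta_0=0$, use the other $W-1$ phases, and delete column $0$ of $M$. Constants may now depend on $W$, so Eq. (11) follows from equivalence of norms. Only Lemma 2 needs a replacement.

We have $M_{jk}=\partial_j|\hat u_k|^2$. Its minor $P(u)$ with $j,k\ne0$ is a Laurent polynomial, obtained by writing $\bar u_l=1/u_l$. As $u_0\to\infty$,

$$
\frac{|\hat u_k|^2}{u_0}\to F_{k0}\sum_{l\ne0}\frac{\bar F_{kl}}{u_l}.
$$

The matrix $(F_{k0}\bar F_{kl})_{k,l\ne0}$ is invertible. Indeed, no $F_{k0}$ vanishes, and the relevant minor of the unitary $F$ has modulus $|F_{00}|$. Thus $P\not\equiv0$, and the set $\{|P|\le\eta\}$ has Haar measure at most $C_W\eta^{c_W}$ for some $c_W>0$.

By Eq. (12), the density of $u$ has total variation at most $C_W\sigma$. By Sobolev's inequality, its $L^{W/(W-1)}$ norm obeys the same bound. Since $M$ is bounded, a singular value below $\eta$ forces $|P|\le C_W\eta$. Hölder's inequality therefore gives $\mathbb E\,m(u,\eta)\le C_W\sigma\eta^{c_W/W}$.

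Step 5 now yields $H(s|o)\le C_W\sqrt\sigma\,\omega^{c'_W}$ for some $c_W'>0$. Summing over scales as in Step 1 proves (b). ∎

### C. From condensation to fragmentation: Equivalence of entropy and coherence

For the ground state, the two bounds match in order. Define

$$
d=\frac{\ln D-S_c}{W},\qquad \xi=\frac{1}{1-g^{(1)}+1/\nu},\qquad \sigma_*^2=1+\min\Big(\sqrt{J\nu/U},\ \nu\Big).
$$

The quantity $d\ge0$ is the entropy deficit per well. It differs from the deficit relative to the GOE value by less than $1/W$.

**Theorem 2.** *Let $\nu\ge1$ be an integer, $W\ge\max(3,\nu^4)$, and $J,U>0$. The ground state of Eq. (2), expanded in plane or standing waves, satisfies*

$$
1+d\ \asymp\ \ln(2+\xi)\ \asymp\ \ln2\sigma\ \asymp\ \ln2\sigma_* . \tag{15}
$$

The first three expressions depend only on $S_c$, on $g^{(1)}$ and on $g^{(2)}$, respectively, apart from $\nu$ and $W$. The constants are independent of size, filling and coupling.

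*Proof.* Put $x=J\nu/U$. The energy per site, in units of $U$, is $2xq+(\sigma^2-1)/2$. We first use trial states to show that

$$
\sigma\le C\sigma_*,\qquad q\le C/\sigma_*^2 . \tag{16}
$$

For $x\le1$, the state $|\nu,\dots,\nu\rangle$ gives $\sigma^2\le5$, and $q\le2$ always holds. For $x\ge\nu^2$, the condensate gives $\sigma^2\le1+\nu$ and $q\le1/(4\nu)$.

For $1<x<\nu^2$, let $L=\lfloor x^{1/4}\rfloor\le\sqrt\nu$. Take independent $m_j\in\{0,\dots,L\}$ with probabilities $\chi(m)^2$, where $\chi(m)\propto\sin\frac{\pi(m+1)}{L+2}$. Let the trial wave function $\Phi$ be the square root of the law of $N_j=\nu+m_j-m_{j-1}$. It has exactly $N$ bosons, and $|N_j-\nu|\le L$.

Moving an atom across bond $j$ amounts to shifting $m_j$ by one. The Hellinger distance contracts under any map, so $\Phi$ differs from its shifted version by at most

$$
\Big(\sum_m[\chi(m+1)-\chi(m)]^2\Big)^{1/2}\le\pi/L
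$$

in norm. The square-root matrix elements of $a_j$ and $a_{j+1}$ that occur differ from $\sqrt\nu$ by at most $2L/\sqrt\nu$. Hence

$$
\|(a_j-a_{j+1})\Phi\|\le\frac{\pi\sqrt\nu}L+\frac{4L}{\sqrt\nu}\le \frac{C\sqrt\nu}L .
$$

The trial energy per site is thus at most $Cx/L^2+L^2\le C\sqrt x$. This proves Eq. (16).

Since $\sigma_*^2\le2\nu$, Eq. (16) gives $\xi\ge c\sigma_*^2$. It also gives $\sqrt\sigma\,W^{-1/12}\ln\nu\le C$ for $W\ge\nu^4$. We obtain the closed chain

$$
\ln2\sigma_*\le C\ln(2+\xi)\le C(1+d)\le C\ln2\sigma\le C\ln2\sigma_* .
$$

The second inequality follows from Eqs. (4) and (6) with $d\ge0$. The third follows from Eqs. (4) and (7). ∎

In these large lattices, $S_c/\ln D\to1$ as $\nu\to\infty$ **if and only if** $J\nu/U\le\nu^{o(1)}$. At the other extreme, $J/U\ge\nu$, Proposition 1 gives $S_c\le4W$.

The next term of the GOE formula does not survive in large lattices. The reason is the familiar suppression law for Fourier interference [16].

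**Proposition 2.** *A translation-invariant state has plane-wave entropy $S_c\le\ln(D/W+\sqrt D)$. For $\nu\ge1$, therefore, $S_c-\ln(0.48D)\to-\infty$ as $W\to\infty$.*

*Proof.* Only configurations of zero total quasimomentum contribute. Their number is the average trace of the $W$ translations. A translation of order $r\ge2$ has trace $D_r$, the number of site configurations that it fixes. Concatenating $r$ arbitrary blocks of such configurations shows that $D_r^{\,r}\le D$. The average trace is thus at most $D/W+\sqrt D$. ∎

For three decoupled wells with one boson each, the state is

$$
27^{-1/2}\big(b_0^{\dagger3}+b_+^{\dagger3}+b_-^{\dagger3}-3b_0^\dagger b_+^\dagger b_-^\dagger\big)|0\rangle .
$$

In plane waves its probabilities are $\frac29,\frac29,\frac29,\frac13$, which gives $S_c=\frac53\ln3-\frac23\ln2\approx1.369$. In cosine and sine waves centered on a well they are $\frac29,\frac19,\frac16,\frac16,\frac13$, which gives $S_c=\frac43\ln3+\frac19\ln2\approx1.542$. The closeness to $\ln4.8$ reported in Ref. [1] thus depends on the orbitals.

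### D. Hard-core limit: Fermionization

We return to Eq. (1), for which $D$ is infinite. Let $W$ be even. We choose natural orbitals that are even or odd under translation by $W/2$. Bloch waves and their standing waves have this property.

**Theorem 3.** *For every integer $\nu\ge1$, even $W$ and $V_0\ge0$, the ground state at $\lambda=\infty$ satisfies*

$$
cN\le S_c\le11N .
$$

*The upper bound holds for all $\lambda\ge0$. The lower bound also holds for finite $\lambda$ above a threshold depending on $\nu$, $W$ and $V_0$.*

**Energy scale.** By Girardeau's mapping [17], the ground state at $\lambda=\infty$ is the modulus of the Slater determinant of the lowest $N$ antiperiodic eigenfunctions $\phi_i$ of $h$. Since $N$ is even, they form a closed shell. Their projector $\Pi$ is real and commutes with lattice translations.

Put $\kappa^2=\nu^2+\nu\sqrt{V_0}$. Separating the cases $V_0\le\nu^2$ and $V_0>\nu^2$ shows that

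$$
\kappa\min\big(1,\kappa/\sqrt{V_0}\big)\le2\nu . \tag{17}
$$

Dirichlet trial functions on intervals of length $\nu/\kappa$ around the minima bound every occupied level by $\frac34\pi^2\kappa^2<8\kappa^2$. The ground-state energy is therefore at most $8N\kappa^2$ for every $\lambda$.

**Upper bound.** Apply Eq. (5) with $\beta_k=1+h_{kk}/\kappa^2$. By Peierls' inequality,

$$
S_c\le9N+(e-1)^{-1}\,\mathrm{Tr}\,e^{-h/\kappa^2}.
$$

The potential is at least $4V_0$ times the squared distance to the nearest minimum. The Golden–Thompson inequality and Eq. (17) then give

$$
\mathrm{Tr}\,e^{-h/\kappa^2}\le\Big(\frac\kappa{\sqrt{2\pi}}+\frac1W\Big)W\min\Big(1,\frac\kappa{\sqrt{V_0}}\Big)\le2N .
$$

Hence $S_c\le11N$.

**Good cells.** Divide the ring into cells $I$ of length $\ell=1/\lceil26\kappa\rceil$. Let $f=\ell^{-1/2}1_I$, let $p_I$ be the mean number of atoms in $I$, and put $r_I=p_I-\langle f,\Pi f\rangle$. Poincaré's inequality gives

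$$
\sum_Ir_I\le\frac{\ell^2}{\pi^2}\sum_i\int|\phi_i'|^2\le\frac{16N\kappa^2\ell^2}{\pi^2}<\frac N{400}.
$$

Call a cell *good* if $p_I>0$ and $r_I\le p_I/100$. The other cells contain at most $N/4$ atoms on average.

On average, at least $3N/4$ atoms lie where the potential is at most $32\kappa^2$. By Eq. (17), this region has length at most $12\nu/\kappa$ per well, so it meets at most $326N$ cells. The good cells among these contain at least $N/2$ atoms. By convexity and periodicity,

$$
\sum_{\text{good }I\subset[0,W/2]}p_I^8\ge cN . \tag{18}
$$

**Interference of opposite cells.** Fix a good cell $I$ in this half ring, and write $p=p_I$ and $r=r_I$. Since $p-r\le1$, we have $p\le1/0.99$. Let $I'=I+W/2$ be the opposite cell, with mode $f'$.

On antiperiodic functions, translation by $W/2$ is real, orthogonal and squares to $-1$. It is therefore antisymmetric. It also commutes with $\Pi$, so $\langle f,\Pi f'\rangle=0$.

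Position counts agree for the bosons and the fermions. The expected number of $m$-tuples of atoms in a region is the $m$th elementary symmetric function of the eigenvalues of $\Pi$ restricted to that region. On $I$, the eigenvalues other than the largest sum to at most $r$. On $I\cup I'$, those other than the two largest sum to at most $2r$. Therefore

$$
\Pr(N_I\ge2)\le pr,\qquad \Pr(N_{I\cup I'}\ge4)\le16p^2r^2 . \tag{19}
$$

Consider the event that $f$ and $f'$ each hold one atom and $I\cup I'$ holds no other. Its probability is also the same for bosons and fermions. Indeed, for fixed positions of the remaining atoms, the relative sign of the two wave functions is constant on $I\times I'$.

For the fermions, $\langle n_fn_{f'}\rangle=(p-r)^2$. Hadamard's determinant inequality gives $\langle n_fn_{f'}n_g\rangle\le(p-r)^2\langle n_g\rangle$ for any further orthogonal mode $g$. The occupations of the further modes in $I\cup I'$ sum to $2r$. For the bosons it follows that

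$$
\Pr(n_f=n_{f'}=1)\ge(p-r)^2(1-2r)\ge0.95\,p^2 . \tag{20}
$$

Now use the even and odd modes $(f\pm f')/\sqrt2$, with number states $|n_+,n_-\rangle$ and number projectors $P_n$. With $\varepsilon=p^2/4$, define

$$
\mathcal W=\varepsilon P_0\otimes P_0+\varepsilon^{-1}P_2\otimes P_2+O,\qquad O=|2,0\rangle\langle0,2|+|0,2\rangle\langle2,0| .
$$

The arithmetic–geometric mean inequality shows that $\langle\mathcal W\rangle\ge0$ in every product state of the two modes.

In the number states of $f$ and $f'$, we have $O=|S\rangle\langle S|-|11\rangle\langle11|$, with $|S\rangle=(|20\rangle+|02\rangle)/\sqrt2$. This is the Hong–Ou–Mandel effect. By Eqs. (19) and (20), the ground state satisfies

$$
\langle\mathcal W\rangle\le\frac{p^2}4+64r^2+2pr-0.95p^2\le-\frac{p^2}2 .
$$

Also, $\|\mathcal W\|\le\varepsilon+\varepsilon^{-1}+1\le6/p^2$. Set $T_I=1-t\mathcal W$ with $t=p^6/144$. Since $\ln(1-w)\ge-w-w^2$ for $|w|\le\frac12$, we obtain

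$$
\langle\ln T_I\rangle\ge p^8/576 . \tag{21}
$$

**Adding the cells.** We can write $O=\frac12(X\otimes X+X'\otimes X')$, where $X$ and $X'$ are the off-diagonal Pauli matrices on the span of $|0\rangle$ and $|2\rangle$. For any Hermitian contraction $X$,

$$
1-X\otimes X=\tfrac12\big[(1+X)\otimes(1-X)+(1-X)\otimes(1+X)\big].
$$

As $t(\varepsilon+\varepsilon^{-1}+1)\le1$, this identity expresses $T_I$ as a sum of tensor products of positive operators.

Let $\mathcal T=\prod_IT_I$, with the product over the cells in Eq. (18). The factors act on different modes. We claim that $\langle\mathcal T\rangle\le1$ in every state that is a product of an even-sector state and an odd-sector state. To see this, expand one factor $T_I$ into positive products. Conditioning on any one term leaves a product state, and the weights of the terms sum to $\langle T_I\rangle\le1$. Induction on the number of cells proves the claim.

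Every configuration $|\vec n\rangle$ is such a product state. Hence $\mathrm{Tr}\,\bar\rho\,\mathcal T\le1$ for $\bar\rho=\sum_{\vec n}|C_{\vec n}|^2|\vec n\rangle\langle\vec n|$.

The entropy $S_c$ equals the relative entropy $S(\rho\|\bar\rho)$, where $\rho=|\Psi\rangle\langle\Psi|$. We use the variational bound $S(\rho\|\bar\rho)\ge\mathrm{Tr}\,\rho\ln\mathcal T-\ln\mathrm{Tr}\,\bar\rho\,\mathcal T$, valid for bounded positive $\mathcal T$ with bounded inverse [18]. Equations (18) and (21) then give

$$
S_c\ge\sum_I\langle\ln T_I\rangle\ge cN .
$$

Finally, the ground states at finite $\lambda$ are bounded in $H^1$. Any limit point as $\lambda\to\infty$ vanishes on the diagonals and minimizes the hard-core energy, so the ground states converge in norm. The operator $\ln\mathcal T$ is bounded. The lower bound therefore persists for large $\lambda$, with $c$ halved. ∎

## IV. Conclusions

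The connection between coefficient entropy and Glauber functions, observed for three wells in Ref. [1], holds in large lattices in the form of Eq. (15). First-order coherence bounds the entropy from above, and number squeezing bounds it from below.

Saturation at the GOE value is correct to leading order at large filling. It requires no random-matrix assumption and occurs in every state with bounded number fluctuations. Because it holds at every fixed value of $J\nu/U$, leading-order saturation does not by itself locate the Mott transition. In plane waves the GOE constant fails by a diverging amount. The fermionized entropy is proportional to the number of atoms, up to absolute constants, at every lattice depth.

Several questions remain. The constants have not been optimized, and Theorem 1 is informative only at large filling. We have not determined the exact Mott entropy per site at fixed $\nu$. The natural candidate is the upper bound $(\nu+1)\ln(\nu+1)-\nu\ln\nu$ from Eq. (5). Theorem 3 is restricted to even $W$, and its threshold in $\lambda$ is not shown to be uniform in the system size.
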